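\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\cD}{\mathcal D}\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}\newcommand{\fa}{\mathfrak a}
\newcommand{\End}{\operatorname{End}}\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Jet}{\operatorname{Jet}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newenvironment{pf}{\noindent{\it Proof:\/} }{Q.E.D.\par\medskip}

\begin{document}
\title{The Region of Convergence and the Minimal Volume\\ of a Calabi-Yau Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum cohomology of a Calabi-Yau manifold is known to define a
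polarized variation of Hodge structure near the large radius limit.
We prove that if the manifold has a mirror, as do smooth toric
hypersurfaces in every dimension, then the Hodge-Riemann inequalities
hold at {\em every} point where the instanton series converges, and the
mirror map extends to that whole region. We next show that on any
Calabi-Yau threefold these inequalities force
$(2\pi J)^3>\frac34\zeta(3)|\chi|$, whatever the instanton numbers may be.
We conclude that a sigma model with nonzero Euler number has a minimal
volume, bounded below by a universal multiple of $|\chi|$. This gives an
explicit topological lower bound for the growth of the numbers of
rational curves.
\end{abstract}

\section{Small radii}

The nonlinear sigma model with Calabi-Yau target $X$ depends on a class
$t=B+iJ$, where $J$ is a K\"ahler class. Its correlation functions are
series in the quantities $q^\beta=e^{2\pi i\beta\cdot t}$. Aspinwall,
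Greene and Morrison \cite{AGM} conjectured that near the large radius
limit these series match the periods of Batyrev's mirror family
\cite{batyrev} when $X$ is a toric hypersurface. This is now a theorem
\cite{givental,iritani}. They also proposed that the K\"ahler moduli space
of $X$ should be identified with the region $\Omega$ in which the series
converge.

That proposal asks for more than a local mirror theorem provides. A point
of the moduli space represents a unitary theory, so the Zamolodchikov
metric must be positive there. In mathematical terms, the Hodge-Riemann
inequalities must hold. These are known near the large radius limit
\cite{CF,iritani}. Iritani \cite[Remark 6.4]{iritani} expresses the hope
that they hold for the A-model variation in general. But they are open
conditions, and a convergent series has no formal reason to preserve them.

A second question is how small $X$ can be. Candelas, de la Ossa, Green and
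Parkes \cite{CDGP} found that the quintic has a positive minimal size.
Aspinwall, Greene and Morrison \cite{small} found evidence for minimal
lengths along special curves in a five-parameter example, and also found
that some areas can shrink to zero (see also \cite{aspinwall,GK}). This
evidence comes from solving particular Picard-Fuchs equations. In models
with many parameters the region of convergence is usually estimated from
finitely many instanton numbers \cite{DKMMR}. The metric obtained by
discarding the instantons has been studied in \cite{TW}, but at small
radius there is no reason to discard them. We know of no earlier lower
bound for the size which applies to a general threefold.

In this note, we address both questions. We first prove that if $X$ has
a mirror, then the A-model is polarized on all of $\Omega$, and the mirror
map extends to all of $\Omega$ (Theorem \ref{thm:pol}). This holds in
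every dimension. We then prove that on an arbitrary threefold with Euler
number $\chi$, positivity of the metric forces
\begin{equation}\label{main}
(2\pi J)^3>\tfrac34\,\zeta(3)\,|\chi|
\end{equation}
(Theorem \ref{thm:vol}). The only property of the instanton corrections
used in that proof is their periodicity in $B$. Together, the two theorems
show that the instanton series of a threefold with a mirror must diverge
before the volume falls below the bound \eqref{main}.

The first proof recovers the point of the mirror family from differential
invariants of the periods. For one parameter this idea appears in the
differential equations of Lian and Yau \cite{LY}. The algebraic maps to
jet spaces which we use are familiar from \cite{MPT,urbanik}, and the
special role of Hermitian factors from \cite{FL}. The second proof
combines the maximum principle with a Harnack inequality on the hyperbolic
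plane.

Our results have definite limits. The volume bound is proved only in
dimension three, and it is empty when $\chi=0$. It concerns the region of
convergence, so it does not settle the stronger prediction of \cite{small}
about areas in the non-geometric phases. Nor do we prove that $\Omega$ is
nonempty when no mirror is available (see \cite{mclean} for bounds in that
generality).

\section{The A-model}\label{sec:A}

Let $X$ be a connected projective manifold of dimension $d$ with trivial
canonical bundle. We fix a graded subring
$H=\bigoplus H_k\subset\bigoplus H^{k,k}(X)$, defined over $\Q$, which
contains an ample class and the Chern classes. We assume that the
intersection form is nondegenerate on $H$, and that quantum multiplication
by $H_1$ preserves $H$. The main examples are the cohomology restricted
from an ambient toric variety, and the whole even cohomology of a threefold
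with $h^{2,0}=0$. The hard Lefschetz theorem and the Hodge-Riemann
relations of $X$ hold on $H$.

Let $\Lambda$ be the space of real classes in $H_1$, let $\Lambda_\Z$ be its
lattice of integral classes, and put $r=\dim\Lambda$. We regard curve
classes $\beta$ as elements of the dual lattice, adding together the
Gromov-Witten invariants of classes with the same image. Let $\cC$ be the
interior of the set of K\"ahler classes $J\in\Lambda$ at which the series
for quantum multiplication by $H_1$ converge absolutely. It is convex, and
it is stable under $J\mapsto yJ$ for $y\ge1$. The {\em region of
convergence} is the connected open set
\[\Omega:=\{B+iJ\mid B\in\Lambda,\ J\in\cC\}.\]

We write $F_0^p=\bigoplus_{k\le d-p}H_k$ and $W^k=\bigoplus_{j\ge k}H_j$.
The quantum differential equation $\partial_DL=L\circ(D\star_t)$, for
$D\in\Lambda$, has the fundamental solution
\[L(t)=e^tu(t),\qquad u(t)=1+\sum_{\beta\ne0}u_\beta q^\beta,\]
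in which each $u_\beta$ strictly raises degrees. One obtains $u$ one degree
at a time by termwise integration, so it converges on $\Omega$. Since
$D\star_t1=D$, we have
\begin{equation}\label{canonical}
L(t)\cdot1\equiv1+t\pmod{W^2}.
\end{equation}
The {\em A-model period map} is $\Phi(t):=L(t)F_0$. It is a horizontal
holomorphic map from $\Omega$ to a flag variety of $H$, and it is an
embedding by equation \eqref{canonical}.

The pairing on $H$ is $Q(x,x')=\pm\int_Xx^*x'$, where $x^*=(-1)^kx$ for
$x\in H_k$. The real structure is the one determined by the Gamma class
\cite{iritani}. In our normalization $H_\R$ is the set of products
$\widetilde\Gamma x$ with $x\in H$ a real cohomology class, where
$\widetilde\Gamma=\prod\Gamma(1+\delta_j/2\pi i)$ and the $\delta_j$ are the
Chern roots of $X$. Conjugation with respect to $H_\R$ preserves each $W^k$.
Since $c_1=0$, it also satisfies
\begin{equation}\label{realunit}
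\bar1\equiv1\pmod{W^2}.
\end{equation}

Let $\cD$ be the set of filtrations which define on $H_\R$ a Hodge
structure of weight $d$ polarized by $Q$. With the appropriate sign of $Q$,
for each $J\in\cC$ we have
\begin{equation}\label{large}
\Phi(B+iyJ)\in\cD\quad\text{for all $B$ and all sufficiently large $y$.}
\end{equation}
This is the known polarization near the large radius limit
\cite[Remark 6.4]{iritani}.\footnote{By the Hodge-Riemann relations of $X$
and \cite{CKS}, the map $t\mapsto e^tF_0$ is a nilpotent orbit, while
$u(B+iyJ)-1$ is exponentially small.}

\begin{definition}
We say that $(X,H)$ {\em has a mirror} if there is a polarized integral
variation of Hodge structure on a smooth connected quasi-projective variety
$S$, whose space of multivalued flat sections is identified with $(H_\R,Q)$
in such a way that
\begin{enumerate}
\item the monodromy group $\Gamma$ contains $e^D$ for all $D$ in some
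lattice of $\Lambda$, and
\item on a nonempty open subset $U$ of the universal cover $\widetilde S$,
the period map $\varphi$ equals $\Phi\circ\tau$ for a holomorphic
submersion $\tau:U\to\Omega$.
\end{enumerate}
\end{definition}

Toric hypersurfaces supply examples in every dimension. Let $P$ be a
reflexive polyhedron such that the lattice points of $P^\circ$ generate the
lattice. Let $\widehat V$ be a projective simplicial toric variety whose fan
refines the normal fan of $P$ and uses all the nonzero lattice points of
$P^\circ$. Suppose that the general anticanonical hypersurface $X$ misses
the singular locus of $\widehat V$, and let $H$ be the image of
$H^*(\widehat V)$. Iritani \cite[Section 6]{iritani}, using the mirror
theorem of \cite{CCIT}, proves the following. Near the large radius limit,
the mirror map identifies the A-model variation on $H$ with the lowest
weight part of the middle cohomology of the affine hypersurfaces with Newton
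polyhedron $P^\circ$. The identification preserves the pairings, and it
carries the Gamma lattice to a lattice of vanishing cycles. Thus $(X,H)$ has
a mirror. When $d=3$ the condition on the singular locus is automatic, and
the condition on the lattice holds for all but at most $16$ reflexive
polyhedra \cite{BK}.

\section{Monodromy}

In this section and the next we assume that $(X,H)$ has a mirror. Our first
task is to separate the directions in which the image of $\Phi$ is
homogeneous from the others.

Let $M$ be the identity component of the complex Zariski closure of
$\Gamma$, with Lie algebra $\fm$. After passing to a finite cover of $S$ we
may assume that $\Gamma\subset M$. We use three standard facts
\cite{deligne,schmid,andre,GGK}:
\begin{itemize}
\item $M$ is semisimple;
\item $\fm$ is a real sub-Hodge structure of $\End H$ at each point of
$\widetilde S$;
\item $\varphi(\widetilde S)$ lies in a single orbit of $M(\R)^0$.
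\end{itemize}
The corresponding orbit $\check\cD_M$ of $M$ is a flag variety, so it is
closed. It therefore contains $\Phi(\Omega)$, by analytic continuation.
Multiplication by any $D\in\Lambda$ belongs to $\fm$. Hence $\check\cD_M$
also contains $F_0$, which is a limit of the filtrations $e^{-t}\Phi(t)$.

\begin{lemma}\label{lem:ideal}
Let $\fa$ be an ideal of $\fm$. Then $\fa$ is defined over $\R$, and each
$F\in\check\cD_M\cap\cD$ induces on $\fa$ a Hodge structure of weight $0$
polarized by the Killing form. Moreover $\fa$ is a graded subspace of
$\End H$, and its part $\fa^k$ of degree $k$ has dimension equal to the
Hodge number $h^{-k,k}(\fa)$.
\end{lemma}

\begin{pf}
We may assume that $\fa$ is simple. At a point of $\widetilde S$ the Hodge
grading is a derivation of $\fm$. It is therefore inner, so both it and the
Weil operator $C$ preserve $\fa$. For $0\ne A\in\fa$ the polarization gives
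$\operatorname{tr}(CA\cdot\bar A)\ne0$. Distinct simple ideals are
orthogonal for the trace form, so $\bar\fa=\fa$.

The dimensions of the spaces $F^p\fa$ do not depend on $F\in\check\cD_M$.
Thus
\begin{equation}\label{sym}
\dim F^p\fa+\dim F^{1-p}\fa=\dim\fa
\end{equation}
for every such $F$. If $F\in\cD$, then $F^p\fa$ meets
$\overline{F^{1-p}\fa}$ trivially, so $\fa$ is a sub-Hodge structure of
$\End H$. It is polarized by the trace form, which is a positive multiple
of the Killing form.

Let $a_k$ be the dimension of the space of elements of $\fa$ having only
components of degree $\le k$. Let $b_k$ be the same for degree $>k$.
Equation \eqref{sym} for $F_0$ gives $a_k+a_{-k-1}=\dim\fa$. By hard
Lefschetz, $W$ is the weight filtration of an ample class $D$. Complete $D$
to an $\mathfrak{sl}_2$-triple in $\fm$. Then $\fa$ is an
$\mathfrak{sl}_2$-submodule of $\End H$, and the symmetry of its weights
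gives $b_k+b_{-k-1}=\dim\fa$. Since $a_k+b_k\le\dim\fa$ for all $k$,
equality must hold for all $k$. This says that $\fa$ is graded. The
dimensions of its graded pieces are read off from $F_0$.
\end{pf}

Let $\fm_1$ be the space of elements of $\fm$ whose vector fields on
$\check\cD_M$ are tangent to $\Phi(\Omega)$. The map $\varphi$ has generic
rank $r$, and tangency to its image is an analytic condition on the
connected open set where this rank is attained. So tangency over $U$ implies
tangency over the whole of that set. It follows that $\fm_1$ is stable under
$\Gamma$, and hence is an ideal. We write
\[\fm=\fm_1\oplus\fm_2,\qquad
\check\cD_M=\check\cD_1\times\check\cD_2,\qquad \Phi=(\Phi_1,\Phi_2),\]
where a point of $\check\cD_i$ is a filtration of $\fm_i$. Let
$\cD_i\subset\check\cD_i$ be the open set of filtrations which are polarized
Hodge structures. The real points of $M$ have open orbits on
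$\cD_1\times\cD_2$. So each connected component of $\cD_1\times\cD_2$ is an
orbit of $M(\R)^0$.

\begin{lemma}\label{lem:herm}
$\Phi_1(\Omega)\subset\cD_1$.
\end{lemma}

\begin{pf}
Since $\Phi$ is horizontal, $\fm_1\subset F^{-1}\fm$ at every point of
$\Phi(\Omega)$. By Hodge symmetry and Lemma \ref{lem:ideal},
$\fm_1=\fm_1^{-1}\oplus\fm_1^0\oplus\fm_1^1$.

The group of unipotent transformations $\exp(\End^{>0}H)$ acts freely on
the orbit of $F_0$. The set $\exp(\fm^{>0})F_0$ is a neighborhood of $F_0$
in $\check\cD_M$. Hence $L(t)\in\exp(\fm^{>0})$ near the large radius limit,
and so for all $t\in\Omega$. We may thus write
\[L(t)=\exp x_1(t)\,\exp x_2(t),\qquad x_1(t)\in\fm_1^1,\quad
x_2(t)\in\fm_2^{>0}.\]

We claim that the map $A\mapsto A\cdot1$ is injective on $\fm_1^1$. If
$A\cdot1=0$, then $A$ maps $H$ into $W^2$. By equation \eqref{canonical},
its vector field then annihilates the coordinates $t$. Being tangent to
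$\Phi(\Omega)$, that vector field vanishes there. Freeness of the action
gives $A=0$.

Let $h\in\fm_1^0$ be the element for which $\ad h$ is the grading of
$\fm_1$, and write $h\cdot1=\lambda\cdot1$. Then $h$ acts by $\lambda+1$ on
$\fm_1^1\cdot1$ and by $\lambda$ on $\fm_2^1\cdot1$. Equation
\eqref{canonical} therefore gives $x_1(t)\cdot1=(h-\lambda)t$. By the claim,
$x_1(t)$ is {\em linear} in $t$. Consequently
\begin{equation}\label{scale}
\exp(sh)\,\Phi_1(t)=\Phi_1(e^st)\qquad(s\ge0).
\end{equation}

Finally, $h$ is real. Conjugation preserves $W$, so $\ad\bar h$ and $\ad h$
induce the same map on the graded pieces of the filtration of $\fm_1$ by
degree. Hence $\bar h-h\in\fm_1^1$, and $(\bar h-h)\cdot1\in H_1$. By
equation \eqref{realunit} this vector also lies in $\C\cdot1+W^2$. So it
vanishes, and $\bar h=h$ by the claim.

Thus $\exp(sh)$ preserves $\cD_1$. For large $s$, the right side of equation
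\eqref{scale} lies in $\cD_1$, by \eqref{large} and Lemma \ref{lem:ideal}.
Therefore $\Phi_1(t)\in\cD_1$.
\end{pf}

\section{Jets}

We turn to $\Phi_2$, and may assume that $\fm_2\ne0$. The algebra $\fm_1$
acts transitively on $\check\cD_1$. So $\Phi(\Omega)$ is locally the product
of an open subset of $\check\cD_1$ and a submanifold of $\check\cD_2$. In
particular $\Phi_2$ has constant rank $r_2=r-\dim\check\cD_1$. The
definition of $\fm_1$ now gives:
\begin{quote}
$(*)$\quad No nonzero element of $\fm_2$ is tangent to the image of $\Phi_2$
along a nonempty open subset of $\Omega$.
\end{quote}

Let $\Jet_k$ be the algebraic variety of $k$-jets of $r_2$-dimensional
submanifolds of $\check\cD_2$. The adjoint group $G$ of $\fm_2$ acts on it.
Taking the jet of the image of $\Phi_2$ defines a holomorphic map
$j_k:\Omega\to\Jet_k$.

The same jets can be produced algebraically on the mirror side. The local
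system $\fm_2$ on $S$ is a polarized variation of Hodge structure, and we
call its period map $\varphi_2$. Its vector bundle, bracket, connection and
Hodge filtration are all algebraic \cite{schmid}. Fix $s_0\in U$. Through
the image of $s_0$ in $S$, choose a smooth irreducible locally closed
subvariety $S'$ of dimension $r_2$ on which $\varphi_2$ is an immersion.
Consider the bundle over $S'$ of Lie algebra isomorphisms from $\fm_2$ to
the fibers. Let $\cP$ be the connected component of this bundle which
contains the given flat frame near $s_0$. It is a smooth irreducible variety
with a $G$-action, and it is locally isomorphic to $S'\times G$ in the
classical topology.

A point of $\cP$ extends to a local flat frame, and so determines a germ of
an immersion $S'\to\check\cD_2$. The $k$-jet of its image defines a
$G$-equivariant map
\[\psi_k:\cP\to\Jet_k.\]
This map is algebraic, because the Taylor coefficients of the germ are
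computed by repeated covariant differentiation of the Hodge filtration.

\begin{lemma}\label{lem:finite}
For large $k$, the map $\psi_k$ is generically finite onto its image.
\end{lemma}

\begin{pf}
The kernels of the maps $d\psi_k$ at the given frame over $s_0$ form a
decreasing sequence. It suffices to show that their intersection is zero.
Choose coordinates $(z,w)$ on $\check\cD_2$ in which the image of $S'$ is
$\{w=0\}$ and $s_0$ maps to the origin. A tangent vector to $\cP$ is a pair
$(\xi,A)$, with $\xi$ tangent to $S'$ and $A\in\fm_2$. Write the vector
field of $A$ as $A^z\partial_z+A^w\partial_w$. Then $(\xi,A)$ moves the base
point of the jet by $\xi+A^z(0,0)$ in the $z$ direction. It moves the
remaining jet coordinates by the derivatives of $A^w(z,0)$ at $z=0$ of order
at most $k$. If all of these vanish for every $k$, then $A^w(z,0)$ is
identically zero. So $A=0$ by $(*)$, and then $\xi=0$.
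\end{pf}

Fix such a $k$, and let $Y$ be the Zariski closure of $\psi_k(\cP)$. There
is a smooth dense Zariski-open subset $Y^\circ\subset Y$ over which $\psi_k$
is finite and \'etale. Taking the union of its translates, we may assume
that $Y^\circ$ is $G$-stable.

For $t$ near $\tau(s_0)$ there is a unique $s(t)\in S'$ near $s_0$ with
$\varphi_2(s(t))=\Phi_2(t)$. Let $\sigma(t)\in\cP$ be the given flat frame
at $s(t)$. Then $\psi_k\circ\sigma=j_k$, and so $j_k(\Omega)\subset Y$ by
analytic continuation. The $G$-translates of the image of $\sigma$ fill an
open subset of $\cP$, so that image meets $\psi_k^{-1}(Y^\circ)$. Hence
\[\Omega^\circ:=j_k^{-1}(Y^\circ)\]
is the complement of a proper analytic subset of $\Omega$. In particular,
it is connected.

The fiber product $\Omega^\circ\times_{Y^\circ}\cP$ is a finite unramified
cover of $\Omega^\circ$. Let $\widetilde\Omega$ be a connected component
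which contains an open piece of the graph of $\sigma$. It carries a
holomorphic map to $S'$, together with a holomorphic frame of the
pulled-back bundle. On that open piece the frame is flat, and it takes
$\Phi_2(t)$ to the Hodge filtration. By the identity theorem, both
statements hold on all of $\widetilde\Omega$. A flat frame which is real at
one point of a connected manifold is real everywhere. Therefore
\[\Phi_2(\Omega^\circ)\subset\cD_2.\]
(If $\fm_2=0$, we take $\Omega^\circ=\Omega$.)

Together with Lemma \ref{lem:herm}, this puts the connected set
$\Phi(\Omega^\circ)$ in one component of $\cD_1\times\cD_2$. That component
is an orbit of $M(\R)^0$, and it meets $\varphi(U)\subset\cD$. So it is
contained in $\cD$.

It remains to treat a point $t_0\in\Omega-\Omega^\circ$. Choose a disk
through $t_0$ which meets $\Omega-\Omega^\circ$ only at $t_0$. On the
punctured disk, $\Phi$ is a single-valued horizontal holomorphic map to
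$\cD$. By Griffiths's removable singularity theorem
\cite[\S9]{griffiths}, such a map extends across the puncture as a map to
$\cD$. Thus $\Phi(t_0)\in\cD$.

Griffiths also shows there that the closure $\overline S$ of the image of
$S$ in $\Gamma\backslash\cD$ is an analytic subvariety. Its inverse image in
$\Omega$ is analytic and contains the open set $\tau(U)$, so it is all of
$\Omega$. We have proved:

\begin{theorem}\label{thm:pol}
Let $X$ be a Calabi-Yau manifold of any dimension, and suppose that $(X,H)$
has a mirror. Then the A-model is a polarized variation of Hodge structure
on the entire region of convergence: $\Phi(\Omega)\subset\cD$. The mirror
map extends to a holomorphic map from $\Omega$ to the completed period image
$\overline S$ of the mirror family. In particular, this holds for the toric
hypersurfaces of section \ref{sec:A}.
\end{theorem}

\section{The volume}

We now take $d=3$, and we no longer assume that there is a mirror. Let
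$N_\beta$ be the genus zero Gromov-Witten invariants of $X$, and let $\chi$
be its Euler number. Here
$\widetilde\Gamma=1+c_2/24-\zeta(3)c_3/(2\pi i)^3$. Multiplication by
$1+\zeta(3)c_3/(2\pi i)^3$ preserves $Q$, and it carries $H_\R$ to the
ordinary real classes. It carries the generator $L(t)\cdot1$ of the line
$\Phi(t)^3$ to
\[\Pi(t)=e^t\Big(1+\frac1{(2\pi i)^2}\sum N_\beta q^\beta\beta
+\frac1{(2\pi i)^3}\Big(\zeta(3)\chi-2\sum N_\beta q^\beta\Big)
[\mathrm{pt}]\Big).\]
The Hodge norm of this vector is $Z:=-i\int_X\Pi^*\overline\Pi$. Expanding
the product gives the familiar exact K\"ahler potential \cite{CDGP,JKLMR},
\begin{equation}\label{Z}
Z(B+iJ)=\frac43J^3-\frac{\zeta(3)\chi}{4\pi^3}
+\frac1{2\pi^3}\operatorname{Re}\sum_{\beta\ne0}
N_\beta\,(1+2\pi\beta\cdot J)\,q^\beta.
\end{equation}
The constant term is the four-loop correction of \cite{GVZ}. If
$\Phi(t)\in\cD$, then the Hermitian form $-i\int x^*\bar x'$ is positive on
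$H^{3,0}$ and negative on $H^{2,1}$. It follows that $Z>0$ at $t$, and that
the Zamolodchikov metric $-\partial\bar\partial\log Z$ is positive definite
there.

Fix $J\in\cC$, and suppose that $\Phi(B+iyJ)\in\cD$ for all $B$ and all
$y\ge1$. We regard $Z(B+iyJ)$ as a function of $(B,y)$, where $B$ runs over
the compact torus $T=\Lambda/\Lambda_\Z$. We write $\partial_x$ for the
derivative of $B$ in the direction $J$, and put
\[v=\frac43J^3,\qquad c=-\frac{\zeta(3)\chi}{4\pi^3}.\]
By equation \eqref{Z}, the function $Z-vy^3$ is bounded for $y\ge1$, and
\begin{equation}\label{mean}
\text{the mean of $Z(\,\cdot\,,y)$ over $T$ is } vy^3+c.
\end{equation}

The functions $1$, $y^3$ and $(1+\xi y)e^{-\xi y}e^{i\xi x}$ are all
annihilated by the operator
\[\cL:=\partial_x^2+\partial_y^2-\frac2y\,\partial_y.\]
So $\cL Z=0$, whatever the numbers $N_\beta$ are. Positivity of the metric
in the direction $J$ says that $Z(Z_{xx}+Z_{yy})<Z_x^2+Z_y^2$. It can
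therefore be written without second derivatives:
\begin{equation}\label{positive}
Z_x^2+Z_y^2>\frac2y\,Z\,Z_y.
\end{equation}

We need two elementary facts about $\cL$.

\begin{lemma}\label{lem:max}
A bounded smooth solution of $\cL R=0$ on $T\times[y_1,\infty)$, where
$y_1>0$, lies between its minimum and its maximum on $T\times\{y_1\}$.
\end{lemma}

\begin{pf}
For $\epsilon>0$ the function $R-\epsilon y$ attains its maximum. Since
$\cL(R-\epsilon y)=2\epsilon/y>0$, it cannot do so where $y>y_1$. Let
$\epsilon\to0$, and then apply the same argument to $-R$.
\end{pf}

\begin{lemma}\label{lem:harnack}
If $R\ge0$ is a smooth solution of $\cL R=0$ on $T\times[1,\infty)$, then
for $y>1$
\[yR_y\ge-\frac{y^2+3}{y^2-1}\,R.\]
\end{lemma}

\begin{pf}
Fix $(B_1,y_1)$, and put $f(x,y)=R(B_1+xJ,y)/y$. Then
$y^2(f_{xx}+f_{yy})=2f$, so $f$ is an eigenfunction of the hyperbolic
Laplacian. Take geodesic polar coordinates $(\rho,\theta)$ centered at
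$p=(0,y_1)$, with $\theta=0$ in the direction of the gradient of $f$. Each
Fourier coefficient of $f$ in $\theta$ satisfies a radial equation, whose
regular solution is unique up to scale. The functions $\cosh\rho$ and
$\sinh\rho\cos\theta$ are eigenfunctions with eigenvalue $2$. Hence
\[\frac1{2\pi}\int f\,d\theta=f(p)\cosh\rho,\qquad
\frac1\pi\int f\cos\theta\,d\theta=|\nabla f(p)|\sinh\rho.\]
The disk of radius $\rho=\log y_1$ lies in $\{y\ge1\}$, where $f\ge0$. So
\[|\nabla f(p)|\le2f(p)\coth(\log y_1)=2f(p)\,\frac{y_1^2+1}{y_1^2-1}.\]
The lemma follows, since $yR_y=R+y\cdot yf_y$ and $|yf_y|\le|\nabla f|$.
\end{pf}

We apply these lemmas to
\[R:=Z-v(y^3-1).\]
This is a bounded solution of $\cL R=0$, and it equals $Z>0$ when $y=1$. By
Lemma \ref{lem:max}, $R\ge0$ everywhere. This bounds $Z$ from below. The
crucial point is that the inequality \eqref{positive} also bounds it from
above.

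\begin{lemma}\label{lem:upper}
If $y^3\ge4$, then $Z(B,y)<\frac32vy^3$ for all $B$.
\end{lemma}

\begin{pf}
The function $y^{-3}\max_BZ(B,y)$ is continuous, and it tends to $v$ as
$y\to\infty$. If the lemma fails, there is therefore a point $(B_1,y_1)$
with $y_1^3\ge4$ at which
\[Z(B_1,y_1)=\max_BZ(B,y_1)=\tfrac32vy_1^3.\]
At that point $Z_x=0$. Lemma \ref{lem:max} gives $R(B_1,y)\le R(B_1,y_1)$
for $y\ge y_1$, so $R_y\le0$ there. In other words,
\begin{equation}\label{above}
y_1Z_y\le3vy_1^3=2Z.
\end{equation}
On the other hand $R=\frac12vy_1^3+v\le\frac34vy_1^3$ at this point. Also
$y_1^2\ge4^{2/3}>7/3$, so that $(y_1^2+3)/(y_1^2-1)<4$. Lemma
\ref{lem:harnack} then gives
\[y_1Z_y=3vy_1^3+y_1R_y>3vy_1^3-4\cdot\tfrac34vy_1^3=0.\]
We may thus divide the inequality \eqref{positive} by $Z_y$, obtaining
$y_1Z_y>2Z$. This contradicts \eqref{above}.
\end{pf}

Now we average over the $B$-field, using \eqref{mean}. At $y=1$, the
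positivity of $Z$ gives $v+c>0$. At $y^3=4$, Lemma \ref{lem:upper} gives
$4v+c<6v$. So
\[-v<c<2v.\]
Furthermore, a Fourier coefficient of a positive function is bounded in
absolute value by the mean of the function. The coefficient of
$e^{2\pi i\beta\cdot B}$ in $Z(B,1)$ is
$N_\beta(1+2\pi\beta\cdot J)e^{-2\pi\beta\cdot J}/4\pi^3$, and the mean is
$v+c<3v$. Substituting the values of $v$ and $c$, we obtain:

\begin{theorem}\label{thm:vol}
Let $X$ be a Calabi-Yau threefold with Euler number $\chi$, and let
$J\in\cC$. Suppose that the A-model is polarized at $B+iyJ$ for all $B$ and
all $y\ge1$. (By Theorem \ref{thm:pol}, this is automatic if $(X,H)$ has a
mirror.) Then:
\begin{enumerate}
\item The volume satisfies
\[(2\pi J)^3>\tfrac34\zeta(3)|\chi|,\qquad\text{and}\qquad
(2\pi J)^3>\tfrac32\zeta(3)\chi\quad\text{if }\chi>0.\]
\item For all $B$, and all $y$ with $y^3\ge4$,
\[\tfrac43(y^3-1)J^3\le Z(B+iyJ)<2y^3J^3.\]
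\item For every nonzero effective class $\beta$,
\[|N_\beta|<16\pi^3J^3\,\frac{e^{2\pi\beta\cdot J}}{1+2\pi\beta\cdot J}.\]
\end{enumerate}
\end{theorem}

The second assertion says that once $J$ is enlarged by the fixed factor
$4^{1/3}$, the exact quantum volume $Z/8$ is between $3/4$ and $3/2$ of the
classical volume. This holds for every threefold and every $B$-field.

The proof never used the values of the $N_\beta$. If they are all set to
zero, the polarization fails exactly when $(2\pi J)^3$ reaches
$\frac32\zeta(3)\chi$ for $\chi>0$, and $3\zeta(3)|\chi|$ for $\chi<0$. So no
argument of this generality can improve the constant for $\chi>0$, and for
$\chi<0$ it could gain at most a factor of $4$. Some hypothesis such as
$\chi\ne0$ is needed for a minimal volume. An \'etale quotient of an abelian
threefold has no instantons, and its A-model is polarized on the whole
K\"ahler cone.

\section{Rational curves and phases}

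A lower bound for the size of $X$ is also a lower bound for the number of
its rational curves.

\begin{corollary}\label{cor}
Let $X$ be a Calabi-Yau threefold with $\chi\ne0$, and suppose that $(X,H)$
has a mirror. Then for every K\"ahler class $J\in\Lambda$,
\[\limsup_{\beta\cdot J\to\infty}\frac{\log|N_\beta|}{\beta\cdot J}
\ \ge\ \Big(\frac{3\zeta(3)|\chi|}{4J^3}\Big)^{1/3}.\]
The same bound holds for the instanton numbers $n_\beta$, defined by
$N_\beta=\sum_{k|\beta}k^{-3}n_{\beta/k}$.
\end{corollary}

\begin{pf}
Let $y>0$ be such that $2\pi y$ exceeds the left side. The number of
effective classes with $\beta\cdot J\le m$ grows polynomially in $m$. On
effective classes, $\beta\cdot J'/\beta\cdot J$ is uniformly close to $1$
when $J'$ is close to $J$. Hence $yJ\in\cC$, and Theorem \ref{thm:vol} gives
$(2\pi y)^3J^3>\frac34\zeta(3)|\chi|$. This proves the first assertion. If
the $n_\beta$ satisfied a bound $|n_\beta|\le Ce^{a\beta\cdot J}$ with a
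smaller positive exponent $a$, then so would the $N_\beta$.
\end{pf}

For the quintic, with $J$ the hyperplane class, we have $J^3=5$ and
$\chi=-200$. The corollary gives the exponent $3.30$. The value found from
the mirror family is $7.59$ \cite{CDGP}. So the Euler number alone accounts
for the correct order of magnitude.

What does this mean for the phases of the theory? The different smooth
birational models of $X$ have the same Euler number. So the bound
\eqref{main} is the same in the region of convergence of each of them, and
a change of topology cannot be used to evade it. The bound does not prevent
an individual curve from shrinking to zero area, as must happen at a flop.
But if $D$ is a nef class with $D^3>0$, the Khovanskii-Teissier
inequalities give
\[J\cdot D^2\ge(J^3)^{1/3}(D^3)^{2/3},\qquad
J^2\cdot D\ge(J^3)^{2/3}(D^3)^{1/3}.\]
Thus, when $\chi\ne0$, the complete intersection curves and the surfaces
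belonging to such classes have universal minimal sizes throughout $\Omega$.
This agrees with the picture of \cite{small}, in which some sizes are
bounded below while others can vanish.

We expect that the second Chern class obstructs convergence as well. Up to
a constant, $c_2\cdot J/J^3$ is the mean square curvature of the Ricci-flat
metric. The following statement would therefore say that the sigma model
expansion breaks down once the curvature reaches the string scale.

\begin{conjecture}
There is an absolute constant $C$ such that $c_2\cdot J\le C\,J^3$ for every
Calabi-Yau threefold with a mirror and every $J\in\cC$.
\end{conjecture}

We have not proved this. The class $c_2$ drops out of equation \eqref{Z}, so
a proof would have to use more than the real Hodge structure.

\end{document}
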